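\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\D}{\overline{\nabla}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Riesz transform by truncation of the Poisson integral]{Riesz transform for $1\le p\le 2$ by truncation of the Poisson integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Coulhon, Feneuil and Russ that, under volume doubling and a sub-Gaussian heat kernel bound, the Riesz transform is weak $(1,1)$ and $L^p$ bounded for $1<p\le2$. Like the recent proof of Chen, Jiang, Li and Li, ours works on every complete Riemannian manifold. Unlike theirs, it involves no obstacle problem and no equation has to be solved. We truncate the Poisson integral, integrate it in time, and bound the energy of the resulting explicit function by one application of Green's formula. The method also applies to graphs.
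\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $M$ is a complete connected Riemannian manifold, with measure $\mu$, distance $d$, gradient $\nabla$ and Laplace--Beltrami operator $\Delta\ge0$. The volume of the ball of centre $x$ and radius $r$ is $V(x,r)$, and $h_t(x,y)$ is the kernel of $e^{-t\Delta}$. By completeness, the domain of $\Delta^{1/2}$ is $W^{1,2}(M)=\{g\in L^2:|\nabla g|\in L^2\}$, and
\begin{equation}\label{form}
\norm{\nabla g}_2=\|\Delta^{1/2}g\|_2,\qquad
\int_M\nabla g\cdot\nabla h\,d\mu=\int_M g\,\Delta h\,d\mu
\end{equation}
for $g\in W^{1,2}(M)$ and $h$ in the domain of $\Delta$ (see \cite{Str83,Gr09}). The Riesz transform $\cR=\nabla\Delta^{-1/2}$ is the $L^2$ contraction which sends $\Delta^{1/2}g$ to $\nabla g$ and vanishes on $\ker\Delta$.

The study of $\cR$ on $L^p(M)$ goes back to Strichartz \cite{Str83}. Coulhon and Duong \cite{CD99} obtained the range $1<p\le 2$ from the doubling property
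\begin{equation}\label{D}\tag{$D$}
V(x,2r)\le CV(x,r)
\end{equation}
and a Gaussian upper bound for $h_t$. Chen, Coulhon, Feneuil and Russ then showed that the Gaussian bound may be replaced, for any $m>2$, by
\begin{equation}\label{UE}\tag{$U\!E_m$}
h_t(x,y)\le\frac{C}{V(x,t^{1/\beta})}\exp\Big(-c\Big(\frac{d^\beta(x,y)}{t}\Big)^{\frac1{\beta-1}}\Big),
\qquad \beta=\begin{cases}2,&t<1,\\ m,&t\ge1.\end{cases}
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{CCFR}}]\label{ccfr}
If $M$ is non-compact and satisfies \eqref{D} and \eqref{UE} for some $m>2$, then $\cR$ is weak $(1,1)$ and bounded on $L^p$ for $1<p\le2$.
\end{theorem}

Their proof combines weighted estimates for $\nabla h_t$ with the Calder\'on--Zygmund decomposition. Both assumptions are now known to be superfluous, as conjectured in \cite{CD03}. Ouyang, Spector and Stockdale \cite{OSS} proved the weak $(1,1)$ inequality on $\R^n$ with constant $2$ by means of a fractional obstacle problem, and Chen, Jiang, Li and Li \cite{CJLL} carried this over to all complete manifolds. For later developments, see \cite{Ou,Wa,BSD}.

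The proof in \cite{CJLL} is the simplest proof of Theorem \ref{ccfr} that we know of, and it is our point of comparison. Given $f\ge0$ and $\lambda,\kappa>0$, it produces $z\ge0$ and $0\le g\le\lambda$ such that
\[
f=g+(\Delta^{1/2}+\kappa)z,\qquad g=\lambda\ \text{ on }\{z>0\},\qquad \norm g_1\le\norm f_1 .
\]
The work lies in constructing this pair. One solves a penalised equation by minimisation, proves positivity, an $L^1$ bound and a comparison principle for its solutions, extracts a weak limit, and recovers the condition on $\{z>0\}$. At the end one lets $\kappa$ tend to $0$. One may instead appeal to the theory of semilinear equations in $L^1$ \cite{BS73}, but the construction is then contained in the theorem quoted.

The purpose of this paper is to replace this construction by a formula. Let $P_t=e^{-t\Delta^{1/2}}$ be the Poisson semigroup and put $f^*=\sup_{t\ge0}|P_tf|$. Let $\varphi$ be a smooth truncation at height $\lambda$. Formally,
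\[
\Delta^{-1/2}f=\int_0^\infty P_tf\,dt,\qquad\text{and we compare this with}\qquad \int_0^\infty\varphi(P_tf)\,dt .
\]
The two functions have the same gradient on $\{f^*\le\lambda\}$. Green's formula bounds the energy of the second one, and this gives
\begin{equation}\label{local}
\int_{\{f^*\le\lambda\}}|\cR f|^2\,d\mu\le2\lambda\norm f_1 .
\end{equation}
The set $\{f^*>\lambda\}$ is small by Hopf's maximal ergodic lemma. In this way we prove the following statement, which contains Theorem \ref{ccfr}.

\begin{theorem}\label{main}
On every complete Riemannian manifold $M$,
\begin{equation}\label{weak}
\mu(\{|\cR f|>\lambda\})\le\frac4\lambda\norm f_1
\end{equation}
for all real $f\in L^1\cap L^2$ and all $\lambda>0$. Consequently $\cR$ is weak $(1,1)$ and bounded on $L^p$ for $1<p\le2$.
\end{theorem}

The statement is that of \cite{CJLL}, with $4$ in place of the better constant $2$. Our contribution is the proof, that is, the explicit truncated potential and its energy estimate, Lemma \ref{energy}. Several ideas behind it are borrowed. The plan of modifying $\Delta^{-1/2}f$ on a small set, so that no estimate away from that set is needed, is the one of \cite{OSS,CJLL}. Applying Green's formula to a convex function of the Poisson integral is Stein's argument for the Littlewood--Paley function \cite[Chapter II]{St70}, whose parabolic form is also the key to \cite{CCFR}. Estimates in $L^2$ on the set where a maximal function is small are classical for the area integral \cite{FS72}.

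Section \ref{integrated} contains the energy estimate and \eqref{local}, and Theorem \ref{main} is deduced in Section \ref{weak11}. Section \ref{graphs}, which is not needed for manifolds, treats graphs. The classical maximal inequality is proved in the Appendix, so that the argument rests only on \eqref{form}, standard properties of the semigroups and Marcinkiewicz interpolation.

\section{Integrated estimate for the gradient of the truncated potential}\label{integrated}

Fix a real $f\in\mathcal C_0^\infty(M)$ and set $u(x,t)=P_tf(x)$. We write $u(t)$ for $u(\cdot,t)$, and $\D=(\nabla,\partial_t)$ for the gradient on $M\times[0,\infty)$. Since $f$ belongs to the domain of every power of $\Delta$, local elliptic regularity shows that $u$ is smooth on $M\times[0,\infty)$. By the spectral theorem, $\partial_t^2u=\Delta u$, the functions $u$, $|\D u|$ and $\partial_t^2u$ are bounded in $L^2(M)$ uniformly in $t$, and
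\begin{equation}\label{decay}
T\norm{\partial_tu(T)}_2=\|T\Delta^{1/2}e^{-T\Delta^{1/2}}f\|_2\longrightarrow0\qquad(T\to\infty).
\end{equation}
Moreover $\Delta^{1/2}\int_0^Tu(t)\,dt=f-P_Tf$, and $P_Tf$ converges in $L^2$ to an element of $\ker\Delta$. Hence
\begin{equation}\label{repr}
\int_0^T\nabla u(t)\,dt=\cR(f-P_Tf)\longrightarrow\cR f\quad\text{in }L^2\qquad(T\to\infty).
\end{equation}

We use Green's formula in the following form. Suppose that $w$ is smooth on $M\times[0,T]$, that $w(0)=0$, and that $w$ and $|\D w|$ are bounded in $L^2(M)$ for $0\le t\le T$. By \eqref{form}, $\int_M\nabla w\cdot\nabla u\,d\mu=\int_Mw\,\partial_t^2u\,d\mu$ for each $t$. Adding $\int_M\partial_tw\,\partial_tu\,d\mu$ and integrating in $t$, we get
\begin{equation}\label{green}
\int_0^T\!\!\int_M\D w\cdot\D u\,d\mu\,dt=\int_Mw(T)\,\partial_tu(T)\,d\mu .
\end{equation}

Now let $0<\lambda<N$. Choose a smooth even function $\chi$ which equals $1$ on $[0,\lambda]$, is non-increasing on $[0,\infty)$ and vanishes on $[N,\infty)$. Put
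\[
\varphi(s)=\int_0^s\chi(r)\,dr,\qquad \psi(s)=|s|-|\varphi(s)|=\int_0^{|s|}(1-\chi(r))\,dr .
\]
Both functions are smooth, $\psi\ge0$ vanishes on $[-\lambda,\lambda]$, and
\begin{equation}\label{cutoff}
|\varphi(s)|\le\min(|s|,N),\qquad|\psi'(s)|\le|s|/\lambda,\qquad\psi''=|\varphi''| .
\end{equation}
The truncated potential of $f$ is
\[
v(x,t)=\int_0^t\varphi(u(x,s))\,ds .
\]
Note that $|v|\le Nt$, $\norm{v(t)}_2\le t\norm f_2$ and $\norm{\nabla v(t)}_2\le t\norm{\nabla f}_2$.

\begin{lemma}\label{energy}
We have
\[
\limsup_{T\to\infty}\norm{\nabla v(T)}_2^2\le\int_M\big(\varphi(f)^2+2N\psi(f)\big)\,d\mu\le2N\norm f_1 .
\]
\end{lemma}

\begin{proof}
Consider the test function
\[
w=v\,\varphi'(u)+Nt\,\psi'(u).
\]
It is smooth, $w(0)=0$, and $\norm{w(t)}_2\le(1+N/\lambda)\,t\norm f_2$. Its gradient is
\[
\D w=\varphi'(u)\,\D v+N\psi'(u)\,\D t+\big(v\,\varphi''(u)+Nt\,\psi''(u)\big)\,\D u ,
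\]
where $\D t=(0,1)$. Each of the three terms is bounded in $L^2(M)$ for $0\le t\le T$, so \eqref{green} applies.

The coefficient of $\D u$ is non-negative, because $|v|\le Nt$ and $|\varphi''|=\psi''$. Also $\varphi'(u)\D u=\partial_t\D v$, because $\varphi(u)=\partial_tv$. Therefore
\[
\D w\cdot\D u\ \ge\ \D v\cdot\partial_t\D v+N\psi'(u)\,\partial_tu\ =\ \partial_t\Big(\frac12|\D v|^2+N\psi(u)\Big).
\]
Both sides are integrable on $M\times[0,T]$. Integrate, and use \eqref{green}, $\psi\ge0$ and $\D v(0)=(0,\varphi(f))$. This gives
\begin{equation}\label{finiteT}
\frac12\norm{\nabla v(T)}_2^2\le\int_M\Big(\frac12\varphi(f)^2+N\psi(f)\Big)\,d\mu+\int_Mw(T)\,\partial_tu(T)\,d\mu .
\end{equation}
The last integral is at most $(1+N/\lambda)\norm f_2\,T\norm{\partial_tu(T)}_2$, which tends to $0$ by \eqref{decay}. Finally, $\varphi(s)^2+2N\psi(s)\le2N(|\varphi(s)|+\psi(s))=2N|s|$.
\end{proof}

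\begin{corollary}\label{cor}
Inequality \eqref{local} holds for all real $f\in\mathcal C_0^\infty(M)$ and all $\lambda>0$.
\end{corollary}

\begin{proof}
If $f^*(x)\le\lambda$, then $\varphi'(u(x,t))=1$ for every $t$, so that
\[
\nabla v(x,T)=\int_0^T\varphi'(u(x,t))\,\nabla u(x,t)\,dt=\int_0^T\nabla u(x,t)\,dt .
\]
By \eqref{repr} and Lemma \ref{energy},
\[
\int_{\{f^*\le\lambda\}}|\cR f|^2\,d\mu=\lim_{T\to\infty}\int_{\{f^*\le\lambda\}}|\nabla v(T)|^2\,d\mu\le2N\norm f_1 .
\]
Let $N$ decrease to $\lambda$.
\end{proof}

\section{The weak $(1,1)$ inequality for the Riesz transform}\label{weak11}

We first recall the maximal inequality for the Poisson semigroup. It is a classical consequence of Hopf's lemma \cite{Ho54} and involves no geometry. A proof is given in the Appendix.

\begin{lemma}\label{hopf}
For $f\in\mathcal C_0^\infty(M)$ and $\lambda>0$, one has $\mu(\{f^*>\lambda\})\le2\lambda^{-1}\norm f_1$.
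\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
For real $f\in\mathcal C_0^\infty(M)$, Chebyshev's inequality, Lemma \ref{hopf} and Corollary \ref{cor} give
\[
\mu(\{|\cR f|>\lambda\})\le\mu(\{f^*>\lambda\})+\frac1{\lambda^2}\int_{\{f^*\le\lambda\}}|\cR f|^2\,d\mu\le\frac4\lambda\norm f_1 .
\]
For real $f\in L^1\cap L^2$, take real $f_n\in\mathcal C_0^\infty(M)$ converging to $f$ in $L^1$ and in $L^2$. Along a subsequence $\cR f_n\to\cR f$ almost everywhere, and \eqref{weak} follows from Fatou's lemma.

Complex functions are split into real and imaginary parts. By \eqref{weak}, $\cR$ extends to $L^1$ by continuity for convergence in measure, with the same bound. The Marcinkiewicz theorem, applied to $f\mapsto|\cR f|$ between this estimate and the $L^2$ bound, gives the boundedness on $L^p$ for $1<p<2$.
\end{proof}

\begin{remark}
Keeping the middle term in Lemma \ref{energy} as $N$ decreases to $\lambda$, we obtain
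\[
\int_{\{f^*\le\lambda\}}|\cR f|^2\,d\mu\le\int_M\big(f^2-(|f|-\lambda)_+^2\big)\,d\mu
\]
for real $f\in\mathcal C_0^\infty(M)$. Let $1<p<2$. Multiplying by $(2-p)\lambda^{p-3}$ and integrating over $\lambda>0$ yields
\[
\int_M|\cR f|^2\,(f^*)^{p-2}\,d\mu\le\frac2{p(p-1)}\norm f_p^p .
\]
This is the analogue for $\cR$ of the weighted inequality on which Stein's treatment of the Littlewood--Paley function rests.
\end{remark}

\section{The discrete case}\label{graphs}

Let $\Gamma$ be a connected, locally finite graph with symmetric weights $\omega_{xy}\ge0$, where $\omega_{xy}>0$ exactly when $x\sim y$. Put $\mu(x)=\sum_y\omega_{xy}$ and $p(x,y)=\omega_{xy}/\mu(x)$. Define $\nabla g(x)=(g(y)-g(x))_{y\sim x}$ and
\[
\Delta g(x)=\sum_yp(x,y)(g(x)-g(y)),\qquad|\nabla g(x)|^2=\frac12\sum_yp(x,y)|g(y)-g(x)|^2 .
\]
Then \eqref{form} holds on $L^2(\Gamma,\mu)$, and $\cR$, $P_t$, $f^*$ are defined as before.

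The next statement contains \cite[Theorem 4.2]{CCFR}, since its hypothesis follows from doubling by comparing the open balls of radii $1$ and $2$. For other recent work on graphs, see \cite{Wa}.

\begin{theorem}
Assume that $\sum_{y\sim x}\mu(y)\le K\mu(x)$ for all $x\in\Gamma$. Then \eqref{weak} holds with $2K+4$ in place of $4$, and $\cR$ is bounded on $L^p$ for $1<p\le2$.
\end{theorem}

\begin{proof}
Let $f$ be real and finitely supported, and define $u,\varphi,\psi,v,w$ as in Section \ref{integrated}. The limits \eqref{decay} and \eqref{repr} and Lemma \ref{hopf} hold with the same proofs. We prove \eqref{finiteT} using convexity in place of the chain rule.

Let $L=\partial_t^2-\Delta$. For $\Theta$ smooth and convex, the tangent line inequality gives $L\Theta(u)\ge\Theta'(u)Lu=0$. Taking $\Theta=\psi\pm\varphi$, we get $|L\varphi(u)|\le L\psi(u)$. Since $\psi(u)\in L^1$, we have $\int_\Gamma\Delta\psi(u)\,d\mu=0$. Together with $|v|\le Nt$, this yields
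\begin{align*}
\frac12\frac d{dt}\norm{\nabla v}_2^2=\int_\Gamma v\,\Delta\varphi(u)\,d\mu
&\le\int_\Gamma\big(v\,\partial_t^2\varphi(u)+Nt\,\partial_t^2\psi(u)\big)\,d\mu\\
&=\int_\Gamma\partial_t\Big(w\,\partial_tu-\frac12\varphi(u)^2-N\psi(u)\Big)\,d\mu .
\end{align*}
Each term is a bounded multiple of a product of two $L^2$ functions, uniformly for $0\le t\le T$. Integration in $t$ gives \eqref{finiteT}, hence the conclusion of Lemma \ref{energy}.

Let $\Omega$ consist of the vertices where $f^*>\lambda$ and of their neighbours. Then $\mu(\Omega)\le2(K+1)\lambda^{-1}\norm f_1$. Outside $\Omega$ we have $\nabla v(T)=\int_0^T\nabla u(t)\,dt$, so $\int_{\Gamma\setminus\Omega}|\cR f|^2\,d\mu\le2\lambda\norm f_1$ as in Corollary \ref{cor}. We conclude as in Section \ref{weak11}.
\end{proof}

\section*{Appendix: The maximal inequality for the Poisson semigroup}

We prove Lemma \ref{hopf}, following Garsia's proof \cite{Ga65} of Hopf's lemma. The heat semigroup preserves positivity and contracts $L^1$ and $L^\infty$. The subordination formula
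\[
P_t=\frac t{2\sqrt\pi}\int_0^\infty e^{-t^2/4s}\,e^{-s\Delta}\,\frac{ds}{s^{3/2}}
\]
shows that $P_t$ has the same properties. It also shows that, for $g=|f|$, the function $t\mapsto t^{-1}P_tg$ is non-increasing.

Fix $h>0$ and let $Q=P_h$. Then $Q^jg\ge\frac jkQ^kg$ for $1\le j\le k$, so $\sum_{j=0}^kQ^jg\ge\frac{k+1}2Q^kg$. Put
\[
S_k=\sum_{0\le j<k}Q^jg-\frac{k\lambda}2,\qquad G_n=\max_{0\le k\le n}S_k,\qquad\Omega_n=\{G_n>0\}.
\]
Thus $S_0=0$, $0\le G_n\in L^1$, and $\{|Q^kf|>\lambda\}\subset\{S_{k+1}>0\}\subset\Omega_n$ for $k<n$.

Since $Q1\le1$, we have $S_{k+1}\le g-\frac\lambda2+QS_k\le g-\frac\lambda2+QG_n$ for $k<n$. Hence $\frac\lambda2\le g+QG_n-G_n$ on $\Omega_n$. As $G_n$ vanishes outside $\Omega_n$, integration over $\Omega_n$ gives
\[
\frac\lambda2\,\mu(\Omega_n)\le\norm g_1+\norm{QG_n}_1-\norm{G_n}_1\le\norm f_1 .
\]
Letting $n\to\infty$, we find that $\{\sup_{k\ge0}|P_{kh}f|>\lambda\}$ has measure at most $2\lambda^{-1}\norm f_1$. For $h=2^{-l}$ and $l\to\infty$, these sets increase to $\{f^*>\lambda\}$, because $P_tf(x)$ is continuous in $t$. \qed

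\end{document}
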